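\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}[2][]{\mathbf{E}_{#1}\left[#2\right]}

\title{Prophet Inequalities for Combinatorial Auctions\\ without Duality or Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Static and anonymous item prices are known to be $2$-competitive for XOS combinatorial auctions and $(2k+2\sqrt{k(k-1)}-1)$-competitive for MPH-$k$ combinatorial auctions with $k\ge 2$. We give one self-contained proof of both results.

It consists of two lemmas of a few lines each. The first is about the sale and does not mention the optimum. The second is about the optimum and does not mention the sale. Keeping the two apart removes the need for resampled valuation profiles. We also need no linear program, no balancedness condition and no reduction to full information.

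In addition, an example shows that the analysis of these prices is exact.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A prophet inequality compares an online algorithm that knows only the distribution of its input with the optimum in hindsight. The first such results, by Krengel and Sucheston~\cite{KS77} and Samuel-Cahn~\cite{SC84}, concern the choice of a single prize. Hajiaghayi et al.~\cite{HKS07} and Chawla et al.~\cite{CHMS10} connected them to posted prices, and they have since become a standard way to design simple truthful mechanisms.

For combinatorial auctions, Feldman, Gravin and Lucier~\cite{FGL15} proved that item prices achieve the tight ratio $2$ for XOS valuations. D\"utting et al.~\cite{DFKL17} obtained $4k-2$ for MPH-$k$ valuations from an extension theorem for balanced prices. Braun and Kesselheim~\cite{BK23} improved this to $2k+2\sqrt{k(k-1)}-1$ for $k\ge2$, by writing a linear program for the prices and bounding its dual. The shortest other route to this ratio that we know comes from recent work of Kroll and Reiffenh\"auser~\cite{KR26}. It has three stages: verify balancedness for each valuation profile, convert balanced prices into a utility-bounded pricing rule, and apply a welfare theorem for such rules. This leads us to ask:

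\begin{center}
\emph{How much of this machinery does the theorem need?}
\end{center}

We show that one monotonicity observation and one chain of inequalities suffice. The proofs in \cite{FGL15,DFKL17,BK23} let each agent deviate to a bundle taken from the offline optimum while the sale is running. That bundle and the set of sold items depend on the same random valuations, so these proofs draw a second profile and exchange coordinates between the two. We postpone the comparison with the optimum until the set of sold items is a constant. Let $U(T)$ be the total expected utility if each agent could shop alone among the items outside $T$. Since $U$ is non-increasing, the expected welfare is at least the minimum over $T$ of $U(T)$ plus the price of $T$ (Section~\ref{sec:framework}). For a fixed $T$, there is no dependence left to break, and we bound this sum by counting hyperedges (Section~\ref{sec:ratios}).

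The ingredients have clear precedents. Up to scaling, our prices are those of \cite{FGL15} for XOS and of \cite{DFKL17} for MPH-$k$ valuations, and \cite{BK23} remark that these prices can be recovered from their program. Splitting welfare into revenue and utility is standard \cite{KW12,FGL15}, as is passing to the worst set of sold items \cite{GW19,DKL20,BK23}. Closest to our Lemma~\ref{lem:sale} is the bound of Correa et al.~\cite{CCFPW22} for agents who want small bundles, which also keeps the utility term non-linear. Giving up part of the non-negative utility, as we do in the last step of Lemma~\ref{lem:optimum}, goes back to \cite{DFKL17}.

As for competitive ratios, we obtain $\lambda(\lambda-1)/(\lambda-k)$ when the prices are scaled by $1/\lambda$, and all ratios above are values of this expression. The same expression results from applying the framework of \cite{KR26} to the prices of \cite{DFKL17}, with quasi-linear agents and $\delta=1/\lambda$. Thus neither the prices nor the bound is new. Our contribution is the shorter proof, together with an example showing that the expression is exact for all $k\ge2$ and $\lambda>k$.

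\section{Notation and Preliminaries}
\label{sec:prelim}

A finite set $M$ of items is for sale to agents $1,\dots,n$, who arrive in this order. Agent $i$ has a monotone valuation $v_i\colon 2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. The valuations are drawn independently from known distributions, and $\mathbf{v}=(v_1,\dots,v_n)$ denotes the profile. An \emph{allocation} gives the agents pairwise disjoint bundles, and its \emph{welfare} is the sum of their values. We write $\OPT$ for the \emph{expected} maximum welfare and assume that it is finite.

Before the sale, we post a price $p_j\ge0$ for each item $j$, and we write $p(S)=\sum_{j\in S}p_j$. On arrival, agent $i$ buys a set $S$ of unsold items that maximizes her utility $v_i(S)-p(S)$. Ties may be broken by any rule that does not look at the valuations of later agents. We write $\ALG$ for the expected welfare of the sale, and call the prices \emph{$\alpha$-competitive} if $\ALG\ge\OPT/\alpha$.

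\paragraph{Valuation Functions.} We work in the hierarchy of Feige et al.~\cite{FFIILS15}.

\begin{definition}
A function is \emph{PH-$k$} if it has the form $S\mapsto\sum_{X\subseteq S}w(X)$, where the weights $w(X)$ are non-negative and vanish unless $1\le|X|\le k$. Sets of positive weight are its \emph{hyperedges}. A valuation is \emph{MPH-$k$} if it is the pointwise maximum of a family of PH-$k$ functions. The \emph{XOS} valuations are the MPH-$1$ valuations.
\end{definition}

Given an MPH-$k$ valuation $v$ and a bundle $O$, take a PH-$k$ function that attains the maximum at $O$ and delete its hyperedges not contained in $O$. This leaves weights $w\ge 0$ on the non-empty subsets of $O$ of size at most $k$ such that
\begin{equation}\label{eq:support}
\sum_{X\subseteq S}w(X)\le v(S)\quad\text{for all }S\subseteq M,\qquad\text{with equality for }S=O .
\end{equation}
We say that these weights \emph{support} $v$ at $O$.

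\section{General Framework}
\label{sec:framework}

We begin with a bound that holds for all valuations and all prices. For a fixed set $T\subseteq M$, let
\[
U_i(T)=\Ex[v_i]{\max_{S\subseteq M\setminus T}\bigl(v_i(S)-p(S)\bigr)}
\qquad\text{and}\qquad
U(T)=\sum_{i=1}^n U_i(T).
\]
Each $U_i$ is a deterministic function of $T$. It is non-negative because $S=\emptyset$ is allowed, and non-increasing because a larger $T$ leaves fewer choices.

\begin{lemma}\label{lem:sale}
For any prices, $\ALG\ge\min_{T\subseteq M}\bigl(p(T)+U(T)\bigr)$.
\end{lemma}

\begin{proof}
Let $T_i$ be the set sold before agent $i$ arrives, and let $T^*\supseteq T_i$ be the set sold by the end. As $T_i$ is independent of $v_i$, the expected utility of agent $i$ is $\Ex{U_i(T_i)}$. Welfare is revenue plus utility, so
\[
\ALG=\Ex{p(T^*)+\sum_{i}U_i(T_i)}\ge\Ex{p(T^*)+U(T^*)}.\qedhere
\]
\end{proof}

From here on, neither the sale nor independence plays a role.

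\section{Deriving the Competitive Ratios}
\label{sec:ratios}

Let all valuations be MPH-$k$. For each profile $\mathbf{v}$, choose an optimal allocation $(O_1,\dots,O_n)$ and weights $w_i$ that support $v_i$ at $O_i$.\footnote{For a measurable choice, take the first optimal allocation in a fixed list, and the lexicographically smallest point of the polytope of supporting weights.} Average these weights into a single hypergraph, and price each item in proportion to its degree:
\begin{equation}\label{eq:prices}
\bar w(X)=\Ex[\mathbf{v}]{\sum_i w_i(X)},
\qquad\qquad
p_j=\frac1\lambda\sum_{X\ni j}\bar w(X).
\end{equation}
Here $\lambda$ is a parameter with $\lambda\ge2$ and $\lambda>k$. By~\eqref{eq:support}, the total weight is $\sum_X\bar w(X)=\OPT$. We state the results first and prove them after a warm-up.

\begin{lemma}\label{lem:optimum}
The prices~\eqref{eq:prices} satisfy $\displaystyle p(T)+U(T)\ge\frac{\lambda-k}{\lambda(\lambda-1)}\,\OPT$ for every $T\subseteq M$.
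\end{lemma}

\begin{theorem}\label{thm:main}
The static and anonymous item prices~\eqref{eq:prices} are
\begin{itemize}
\item $2$-competitive for XOS valuations, and in particular for a single item, if $\lambda=2$;
\item $\bigl(2k+2\sqrt{k(k-1)}-1\bigr)$-competitive for MPH-$k$ valuations with $k\ge2$, if $\lambda=k+\sqrt{k(k-1)}$.
\end{itemize}
\end{theorem}

\subsection{Warm-Up: A Single Item}

With one item and $\lambda=2$, the price is $p=\OPT/2$, and there are two sets to check. For $T=M$, we have $p(T)=\OPT/2$. For $T=\emptyset$, we have $U(T)\ge\Ex{\max_i v_i(M)}-p=\OPT/2$. This is the argument of Kleinberg and Weinberg~\cite{KW12}. The general proof below does not rely on it.

\subsection{XOS and MPH-$k$ Valuation Functions}

\begin{proof}[Proof of Lemma~\ref{lem:optimum}]
By~\eqref{eq:prices}, $\lambda\, p(T)=\sum_X|X\cap T|\,\bar w(X)$ for every $T$. In particular, $\lambda\, p(M)\le k\,\OPT$. Now
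\begin{equation}\label{eq:chain}
\OPT-\lambda\, p(T)
\;\le\;\sum_{X\subseteq M\setminus T}\bar w(X)
\;\le\;\Ex[\mathbf{v}]{\sum_i v_i(O_i\setminus T)}
\;\le\; U(T)+p(M\setminus T).
\end{equation}
The first step holds because $\lambda\,p(T)$ counts each hyperedge meeting $T$ at least once. The second is~\eqref{eq:support} with $S=O_i\setminus T$, as all hyperedges of $w_i$ lie in $O_i$. The third holds because the sets $O_i\setminus T$ are disjoint subsets of $M\setminus T$, each a candidate in the maximum defining $U_i(T)$. Rearranging~\eqref{eq:chain} and using $U(T)\ge0$ and $\lambda\ge2$, we get
\[
\Bigl(1-\frac k\lambda\Bigr)\OPT
\;\le\;\OPT-p(M)
\;\le\; U(T)+(\lambda-1)\,p(T)
\;\le\;(\lambda-1)\bigl(U(T)+p(T)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\lambda=k+s$. By Lemmas~\ref{lem:sale} and~\ref{lem:optimum}, the prices achieve the ratio
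\[
\frac{\lambda(\lambda-1)}{\lambda-k}=2k-1+s+\frac{k(k-1)}{s}.
\]
Take $s=1$ if $k=1$, and $s=\sqrt{k(k-1)}$ if $k\ge2$.
\end{proof}

This completes the proof. The choice $s=k$ gives the ratio $4k-2$ of~\cite{DFKL17}.

It is easy to see what the argument has used. The rank $k$ enters only through $\sum_X|X|\,\bar w(X)\le k\,\OPT$, so Lemma~\ref{lem:optimum} holds with $k$ replaced by the $\bar w$-weighted \emph{average} size of a hyperedge. The arrival order enters only through the independence of $T_i$ and $v_i$. So, as in~\cite{DFKL17}, an adversary may choose each next agent based on the valuations of those who have already arrived.

\subsection{The Analysis is Exact}

The following side result is not needed for Theorem~\ref{thm:main}. It shows that a longer analysis of the same prices would gain nothing.

\begin{proposition}\label{prop:exact}
For all $k\ge2$ and $\lambda>k$, there are MPH-$k$ instances on which $\OPT/\ALG$ under the prices~\eqref{eq:prices} is arbitrarily close to $\lambda(\lambda-1)/(\lambda-k)$.
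\end{proposition}

\begin{proof}
Fix $0<\varepsilon<\lambda-1$ and a rational $y$ with $\frac{\lambda-k}{\lambda-1}<y<1$. Let $M$ consist of $k$ disjoint groups $M_1,\dots,M_k$ of $N$ items each, where $yN$ is an integer, and fix $B\subseteq M_1$ with $|B|=yN$. There are two deterministic agents. Agent~1 is additive, with value $(1+\varepsilon)/(\lambda N)$ for each item of $B$ and $0$ for all others. Agent~2 has $v_2(S)=a_1\cdots a_k$, where $a_t=|S\cap M_t|/N$. This function is PH-$k$, with weight $N^{-k}$ on each set that has exactly one item from every group.

Giving $zN$ items of $B$ to agent~1 gains $(1+\varepsilon)z/\lambda$ and loses $z$. Hence the optimum gives everything to agent~2, so $\OPT=1$ and every item costs $1/(\lambda N)$. At these prices, agent~1 buys exactly $B$. Consider a remaining bundle of value $a=a_1\cdots a_k>0$ to agent~2. Then $a_1\ge a$. Since $a_1\le1-y$, also $a_t\ge a/(1-y)$ for $t\ge2$. So the bundle costs
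\[
\frac1\lambda\sum_{t=1}^k a_t\;\ge\;\frac a\lambda\Bigl(1+\frac{k-1}{1-y}\Bigr)\;>\;a ,
\]
by the choice of $y$. Thus agent~2 buys nothing, and $\ALG=(1+\varepsilon)y/\lambda$. Let $\varepsilon\to0$ and $y\to\frac{\lambda-k}{\lambda-1}$.
\end{proof}

\section{Future Research}
\label{sec:future}

When agents want at most $k$ items, the best ratio achievable by item prices is $k+1$~\cite{CCFPW22}. For general MPH-$k$ valuations with $k\ge 2$, there is a gap of a factor close to $4$ for large $k$ between this lower bound and Theorem~\ref{thm:main}. By Proposition~\ref{prop:exact}, no other choice of $\lambda>k$ narrows it. Lemma~\ref{lem:sale} holds for all prices, so it is natural to ask whether prices that are not proportional to degrees can give a better constant in Lemma~\ref{lem:optimum}.

\end{document}
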